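\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{p^{\star}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasi-linear Hartree equation with Hardy potential]
{Radial symmetry and sharp asymptotics for the critical quasi-linear
Hartree equation with Hardy potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nontrivial nonnegative weak solutions $u\in D^{1,p}(\R^N)$ of
\[
-\Delta_p u-\mu|x|^{-p}u^{p-1}=\left(|x|^{-2p}\ast u^p\right)u^{p-1}
\quad\text{in }\R^N,
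\]
where $1<p<N/2$ and $0\le\mu<((N-p)/p)^p$. Cao, Dai and Li proved
regularity and sharp asymptotic estimates for these solutions, and deduced
radial symmetry by moving planes. We give a short self-contained proof that
runs in the opposite order. Symmetry is obtained directly in the energy
space, from Picone's inequality, one weighted test function and continuous
Steiner symmetrization. Regularity, strict monotonicity and the asymptotics
then follow from a scalar Riccati equation, which also gives exact limits at
the origin and at infinity. No regularity theory or comparison principle for
the $p$-Laplacian is used, and all values of $p$ are treated together.
\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords:} $p$-Laplacian; Hartree nonlinearity;
Hardy potential; Radial symmetry; Sharp asymptotic estimates; Continuous
Steiner symmetrization.}

\section{Introduction}

\subsection{Background and setting of the problem}
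This paper concerns the doubly critical nonlocal problem
\begin{equation}\label{eq}
\begin{cases}
-\Delta_p u-\dfrac{\mu}{|x|^p}u^{p-1}
 =\left(|x|^{-2p}\ast u^p\right)u^{p-1} &\text{in }\R^N,\\[2mm]
u\in D^{1,p}(\R^N),\quad u\ge0,
\end{cases}
\end{equation}
where $N\ge3$, $1<p<\frac N2$ and
$0\le\mu<\bar\mu:=\big(\frac{N-p}{p}\big)^p$. Here $\ps=\frac{Np}{N-p}$, and
$D^{1,p}(\R^N)$ is the space of all $v\in L^{\ps}$ with $\nabla v\in L^p$,
in which $C_0^\infty$ is dense. We write
\[
V:=|x|^{-2p}\ast u^p,\qquad W:=\mu|x|^{-p}+V,
\]
and we call $u$ a weak solution of \eqref{eq} if
\begin{equation}\label{weak}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\dd x=\int Wu^{p-1}\psi\dd x
\qquad\text{for all }\psi\in C_0^\infty(\R^N).
\end{equation}

For the local equation $-\Delta_pu=u^{\ps-1}$, the symmetry of finite energy
solutions was established by Damascelli, Merch\'an, Montoro and Sciunzi
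\cite{DMMS}, V\'etois \cite{V} and Sciunzi \cite{S}. Oliva, Sciunzi and Vaira
\cite{OSV} added the Hardy potential, using asymptotic estimates of Xiang
\cite{X}. Problem \eqref{eq} was treated by Dai, Li and Liu \cite{DLL} for
$\mu=0$, and by Cao, Dai and Li \cite{CDL} for $0\le\mu<\bar\mu$. More
recently Le \cite{Le} studied the kernels $|x|^{-\sigma}$ with $2p<\sigma<N$,
without the Hardy term.

In all these works symmetry comes from the method of moving planes, which
needs precise information on $u$ in advance. In \cite{CDL} this information
is obtained by Moser iteration, $C^{1,\alpha}$ estimates, comparison theorems
at $0$ and $\infty$, and a blow-up argument that bounds $|\nabla u|$ from
below. Moving the planes then requires estimates on the critical set, a
weighted Poincar\'e inequality, strong comparison principles, and separate
arguments for $p<2$ and $p\ge2$. Le avoids strong comparison in this last
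stage, but also begins with regularity and sharp decay. Our purpose is to
show that for \eqref{eq} none of these tools is needed.

\subsection{Main results}
Let $\gamma_1<\gamma_2$ be the two nonnegative roots of
\begin{equation}\label{roots}
(p-1)\gamma^p-(N-p)\gamma^{p-1}+\mu=0 .
\end{equation}
They satisfy $0\le\gamma_1<\frac{N-p}{p}<\gamma_2$, and $\gamma_1=0$ exactly
when $\mu=0$.

\begin{thm}[Radial symmetry and sharp asymptotics]\label{main}
Let $N\ge3$, $1<p<\frac N2$, $0\le\mu<\bar\mu$, and let $u\not\equiv0$ be a
weak solution of \eqref{eq}. Then there is a point $x_0$, with $x_0=0$ if
$\mu>0$, such that $u$ is a function of $r=|x-x_0|$. Moreover:

\noindent$(i)$ $u$ is positive and of class $C^2$ in $\R^N\setminus\{x_0\}$,
and $u'(r)<0$ for all $r>0$. More precisely,
\begin{equation}\label{trap}
\gamma_1<-\frac{ru'(r)}{u(r)}<\gamma_2\qquad\text{for all }r>0.
\end{equation}

\noindent$(ii)$ There are constants $A_1,A_2\in(0,\infty)$ such that
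\begin{align}
r^{\gamma_1}u(r)&\to A_1, & r^{\gamma_1+1}|u'(r)|&\to\gamma_1A_1
 &&\text{as }r\to0,\label{lim0}\\
r^{\gamma_2}u(r)&\to A_2, & r^{\gamma_2+1}|u'(r)|&\to\gamma_2A_2
 &&\text{as }r\to\infty.\label{liminf}
\end{align}

\noindent$(iii)$ If $\mu=0$, then $u\in C^{1,\alpha}_{loc}(\R^N)$ with
$\alpha=\min\{1,\frac1{p-1}\}$, and $r^{-\frac1{p-1}}|u'(r)|$ has a finite
positive limit as $r\to0$.
\end{thm}

\begin{rem}
Theorem \ref{main} gives the main theorem of Cao, Dai and Li
\cite[Theorem 1.7]{CDL}. That theorem asserts local $C^{1,\alpha}$ regularity
away from $0$, positivity, radial symmetry and strict decrease about $0$, and
the bounds
\[
c|x|^{-\gamma_i}\le u(x)\le C|x|^{-\gamma_i},\qquad
c|x|^{-\gamma_i-1}\le|\nabla u(x)|\le C|x|^{-\gamma_i-1},
\]
with $i=1$ near $0$ and $i=2$ near $\infty$. For $\mu>0$ all of this is
contained in $(i)$ and $(ii)$. The normalized form
$u(x)=\lambda^{(N-p)/p}U(\lambda x)$ stated there, with
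$\lambda=u(1)^{p/(N-p)}$ and $U(\lambda)=1$, follows from the scaling
invariance of \eqref{eq}.

For $\mu=0$ two of these assertions have to be corrected. The equation is
translation invariant, so the center is arbitrary. Also, the lower bound
$|\nabla u|\ge c|x|^{-1}$ near $0$ is false, because $u\in C^1(\R^N)$; part
$(iii)$ gives the true rate at the center. The other assertions follow from
Theorem \ref{main} in this case too. The results of \cite{CDL} on general
potentials and on weighted equations are neither used nor reproved here.
\end{rem}

The idea of the proof is as follows. By Picone's inequality, any $v\ge0$ with
$\|\nabla v\|_p\le\|\nabla u\|_p$ satisfies $\int W(v^p-u^p)\le0$. The Hartree
energy is quadratic in $u^p$. So, in passing from $u$ to $v$, the Hartree and
Hardy energies together can gain at most $C\|v^p-u^p\|_{N/(N-p)}^2$. If $v$ is
the continuous Steiner symmetrization of $u$ at time $t$, this bound is
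$O(t^{2(N-p)/N})$, which is $o(t)$ precisely because $p<N/2$. But the gain is
at least $ct$ unless $u$ is already symmetric.

The ingredients have the following origins. Continuous Steiner symmetrization,
its P\'olya--Szeg\H{o} inequality and its use for non-minimizing solutions
are due to Brock \cite{B1,B2}. The idea of playing a first order gain in an
interaction energy against a higher order error is that of Carrillo,
Hittmeir, Volzone and Yao \cite{CHVY}, who applied it to bounded steady states
of aggregation-diffusion equations; see also Delgadino and Vaughan \cite{DV}.
Yang \cite{Y} has used Brock's method for singular solutions of the local
critical $p$-Laplace equation. Picone's inequality for $\Delta_p$ can be found
in \cite{AH}. Fan, Li and Zhang \cite{FLZ} combine its case $p=2$ with moving
planes for the Choquard equation. For radial solutions of local equations with
Hardy potential, the study of $-ru'/u$ appears in \cite{AFP,HX}. What we add
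is the combination described above, together with the weighted estimate of
Lemma \ref{weighted}, which lets it work with no pointwise information on $u$.

Section \ref{sc2} lists the classical facts that we quote, and proves what we
need about symmetrization. Radial symmetry is established in Section
\ref{sc3}, and the rest of Theorem \ref{main} in Section \ref{sc4}. Throughout,
$\|\cdot\|_s$ is the norm of $L^s(\R^N)$, the letter $C$ denotes constants
that may depend on $N$, $p$, $\mu$ and $u$, and
\[
q:=\frac{\ps}{p}=\frac{N}{N-p}\in(1,2).
\]

\section{Preliminaries}\label{sc2}

\subsection{Some classical facts}
We use the inequalities of Sobolev and Hardy,
\[
\|v\|_{\ps}\le C\|\nabla v\|_p,\qquad
\bar\mu\int|x|^{-p}|v|^p\dd x\le\|\nabla v\|_p^p\qquad(v\in D^{1,p}),
\]
and the Hardy--Littlewood--Sobolev inequality
$\||x|^{-2p}\ast f\|_{N/p}\le C\|f\|_q$ (see \cite{Lieb}). The last one gives
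$V\in L^{N/p}$ and
\begin{equation}\label{hls}
|\I(f,g)|\le C\|f\|_q\|g\|_q,\qquad\text{where }\
\I(f,g):=\iint\frac{f(x)g(y)}{|x-y|^{2p}}\dd x\dd y.
\end{equation}
Hence $\int W|v|^p\le C\|\nabla v\|_p^p$. By H\"older's inequality and
density, \eqref{weak} therefore holds for every $\psi\in D^{1,p}$.

Sobolev functions are taken to be locally absolutely continuous on almost
every line parallel to a coordinate axis. For a locally absolutely continuous
$f:\R\to\R$ and a Borel function $\varphi\ge0$ we have the area formula
(see \cite{Leoni})
\begin{equation}\label{area}
\int_{\R}\ \sum_{a:\,f(a)=h}\varphi(a)\dd h=\int_{\R}\varphi(a)|f'(a)|\dd a .
\end{equation}

\subsection{Continuous Steiner symmetrization}
The construction and the properties in this subsection are essentially known
\cite{B1,B2,CHVY}. We include the proofs, which are short in our setting.

Call $E\subset\R$ \emph{simple} if it is a finite, possibly empty, union of
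bounded open intervals with disjoint closures. Let each component keep its
length while its midpoint $c$ moves by the law $\dot c=-c$. When components
touch, merge them into one open interval and continue by the same rule. There
are finitely many such collisions. We obtain simple sets $E^t$, $t\ge0$, with
$|E^t|=|E|$, and $t\mapsto\one_{E^t}$ is continuous in $L^1(\R)$.

\begin{lem}\label{sets}
Let $E,F$ be simple. Let $k:\R\to[0,\infty)$ be continuous, even, and
nonincreasing on $[0,\infty)$, and put
\[
J(t):=\int_{E^t}\int_{F^t}k(a-b)\dd b\dd a,\qquad H(t):=\int_{E^t}k(a)\dd a .
\]
$(i)$ $J$ and $H$ are nondecreasing and have right derivatives $J'(0)$,
$H'(0)$.

\noindent$(ii)$ Suppose that $k$ is strictly decreasing on $[0,\infty)$ and
that $E,F$ are nonempty. If $J'(0)=0$, then $E$ and $F$ are intervals with the
same midpoint. If $H'(0)=0$, then $E$ is an interval with midpoint $0$.

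\noindent$(iii)$ $|E^t\setminus F^t|\le|E\setminus F|$, and
$|E^t\triangle E|\le t\sum_{a\in\partial E}|a|$.
\end{lem}

\begin{proof}
For $r>0$ the function $\omega_r(a):=k(a-r)-k(a+r)$ is odd and nonnegative on
$(0,\infty)$. In case $(ii)$ it is positive there. Between collisions, a
component $(c-r,c+r)$ of $E^t$ contributes $c\,\omega_r(c)\ge0$ to $H'$.
Together with a component $(d-s,d+s)$ of $F^t$, it contributes
$\int_{z-s}^{z+s}\int_{-r}^rk(a+b)\dd b\dd a$ to $J$, where $z=c-d$. Since
$\dot z=-z$, the time derivative of this contribution is
\[
z\int_{z-s}^{z+s}\omega_r(a)\dd a
=|z|\int_{||z|-s|}^{|z|+s}\omega_r(a)\dd a\ge0 .
\]
As $J$ and $H$ are continuous, this proves $(i)$. In case $(ii)$ the two
derivatives just computed vanish only for $c=0$ and $c=d$ respectively.
Distinct components of a set have distinct midpoints, so $(ii)$ follows.

Letting $k$ run through an approximate identity in $(i)$ gives
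$|E^t\cap F^t|\ge|E\cap F|$, which is the first claim of $(iii)$. Finally, let
$S(t)$ be the sum of $|c|$ over the components of $E^t$. It is nonincreasing,
because the midpoint of a merged interval is a convex combination of the old
midpoints. Both endpoints of a component move with speed $|c|$. Hence
$|E^t\triangle E|\le2tS(0)\le t\sum_{a\in\partial E}|a|$.
\end{proof}

Now let $0\le u\in D^{1,p}(\R^N)$ and write $x=(x_1,x')$. For almost every
$x'$, the function $u(\cdot,x')$ lies in $L^{\ps}(\R)$ and its derivative lies
in $L^p(\R)$, so it tends to $0$ at $\pm\infty$. For $h>0$ the set
$\{u(\cdot,x')=h\}$ is thus bounded, and by \eqref{area} it is finite for
almost every $h$. So for almost every $(h,x')$ the set $\{u(\cdot,x')>h\}$
becomes, after adding finitely many points, a simple set $E_{h,x'}$ whose
boundary lies in $\{u(\cdot,x')=h\}$. Define
\[
u^t(x_1,x'):=\int_0^\infty\one_{E^t_{h,x'}}(x_1)\dd h .
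\]
By Lemma \ref{sets}$(iii)$, the map $E\mapsto E^t$ is a contraction in
$L^1(\R)$ and preserves inclusions. The first property makes the integrand
jointly measurable. The second gives
$\{u^t(\cdot,x')>h\}\subset E^t_{h,x'}\subset\{u^t(\cdot,x')\ge h\}$. Hence,
for almost every $(h,x')$,
\begin{equation}\label{levels}
\{u^t(\cdot,x')>h\}=E^t_{h,x'}\quad\text{up to a null set.}
\end{equation}
In particular $u^t$ and $u$ are equimeasurable.

\begin{lem}\label{functions}
For $0\le u\in D^{1,p}$ and $t\ge0$ we have $u^t\in D^{1,p}$ and
\begin{gather}
\|\nabla u^t\|_p\le\|\nabla u\|_p,\label{PS}\\
\|(u^t)^p-u^p\|_q^q\le\ps\,t\int|x|\,u^{\ps-1}|\nabla u|\dd x.\label{speed}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{PS} we use difference quotients, as in \cite{AL,BBM}. Fix a radial,
radially nonincreasing $k\in C_0^\infty(\R^N)$ with $k\ge0$ and $\int k=1$.
Put $k_\eps=\eps^{-N}k(\cdot/\eps)$ and $c_k=\int k(z)|z_1|^p\dd z$. For
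$0\le v\in L^{\ps}$ the layer cake formula gives
\begin{align*}
P_\eps(v)&:=\iint k_\eps(x-y)|v(x)-v(y)|^p\dd x\dd y\\
&\phantom{:}=2p(p-1)\iint_{0<h<l}(l-h)^{p-2}
\Big(|\{v>l\}|-\int_{\{v>l\}}\int_{\{v>h\}}k_\eps(x-y)\dd y\dd x\Big)\dd h\dd l.
\end{align*}
Apply \eqref{levels} and Lemma \ref{sets}$(i)$ on each pair of lines parallel
to the $x_1$-axis. This shows $P_\eps(u^t)\le P_\eps(u)$. Since
$\|u(\cdot+\eps z)-u\|_p\le\eps\|z\cdot\nabla u\|_p$, we also have
$P_\eps(u)\le c_k\eps^p\|\nabla u\|_p^p$. If $v$ is a mollification of $u^t$,
then $P_\eps(v)\le P_\eps(u^t)$ by Jensen's inequality, and Fatou's lemma gives
\[
c_k\|\nabla v\|_p^p\le\liminf_{\eps\to0}\eps^{-p}P_\eps(v)
\le c_k\|\nabla u\|_p^p .
\]
Letting $v\to u^t$ and using weak compactness in $L^p$, we get
$u^t\in D^{1,p}$ and \eqref{PS}.

For \eqref{speed}, recall that $|a-b|^q\le|a^q-b^q|$ for $a,b\ge0$. By
\eqref{levels} and Lemma \ref{sets}$(iii)$,
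\begin{align*}
\|(u^t)^p-u^p\|_q^q\le\|(u^t)^{\ps}-u^{\ps}\|_1
&=\int_{\R^{N-1}}\int_0^\infty\ps h^{\ps-1}
 |E^t_{h,x'}\triangle E_{h,x'}|\dd h\dd x'\\
&\le t\int_{\R^{N-1}}\int_0^\infty\ps h^{\ps-1}
 \sum_{a:\,u(a,x')=h}|a|\dd h\dd x'.
\end{align*}
By \eqref{area}, the last expression equals
$\ps t\int|x_1|u^{\ps-1}|\partial_1u|\dd x$.
\end{proof}

\section{Radial symmetry of solutions to equation \eqref{eq}}\label{sc3}

From now on $u\not\equiv0$ is a weak solution of \eqref{eq}.

\subsection{Two test functions}

\begin{lem}[Picone's inequality]\label{picone}
We have $u>0$ almost everywhere, and
\begin{equation}\label{pic}
\int W|v|^p\dd x\le\|\nabla v\|_p^p\qquad\text{for all }v\in D^{1,p},
\end{equation}
with equality for $v=u$.
\end{lem}

\begin{proof}
Let $v\in C_0^\infty$, $\eps>0$ and $L_\eps:=\log(1+u/\eps)$. Testing
\eqref{weak} with $|v|^p(u+\eps)^{1-p}$, and using the inequalities of H\"older
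and Young, we find
\begin{equation}\label{pic2}
0\le\int W\Big(\frac{u}{u+\eps}\Big)^{p-1}|v|^p\dd x
\le p\|v\nabla L_\eps\|_p^{p-1}\|\nabla v\|_p-(p-1)\|v\nabla L_\eps\|_p^p
\le\|\nabla v\|_p^p .
\end{equation}
In particular $\|v\nabla L_\eps\|_p\le\frac p{p-1}\|\nabla v\|_p$, so
$\nabla L_\eps$ is bounded in $L^p_{loc}$ as $\eps\to0$. Suppose that
$|\{u=0\}|>0$, and take a ball $B$ that meets both $\{u=0\}$ and $\{u>0\}$ in
positive measure. Since $L_\eps=0$ on $\{u=0\}$, Poincar\'e's inequality bounds
$L_\eps$ in $L^p(B)$. This is impossible, as $L_\eps\uparrow\infty$ on
$\{u>0\}$. So $u>0$ almost everywhere, and \eqref{pic} follows from
\eqref{pic2} by monotone convergence and density. Equality for $v=u$ is
\eqref{weak} with $\psi=u$.
\end{proof}

The next lemma is the only a priori estimate that we need. The potential is
absorbed in the manner of Brezis and Kato \cite{BK}, but there is no iteration.

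\begin{lem}[A weighted estimate]\label{weighted}
We have $\displaystyle\int|x|\,u^{\ps-1}|\nabla u|\dd x<\infty$.
\end{lem}

\begin{proof}
For $m>0$ put
\[
\phi:=\min\{|x|u^{q-1},m\},\qquad X:=\|\phi\nabla u\|_p<\infty,\qquad
Y:=\|u^q\|_p=\|u\|_{\ps}^q .
\]
The functions $u\phi$ and $u\phi^p$ are locally Lipschitz functions of $(x,u)$.
Differentiating along lines gives
\[
\nabla(u\phi)=\phi\nabla u+Z,\qquad
\nabla(u\phi^p)=\phi^p\nabla u+p\phi^{p-1}Z,
\]
where $Z:=\big((q-1)\phi\nabla u+u^q\frac{x}{|x|}\big)\one_{\{\phi<m\}}$. Thus
both functions belong to $D^{1,p}$, and $\|\nabla(u\phi)\|_p\le qX+Y$. We test
\eqref{weak} with $u\phi^p$ and drop the nonnegative term that contains $q-1$.
By H\"older's inequality,
\[
X^p-pYX^{p-1}\le\int W(u\phi)^p\dd x .
\]
For $M\ge\mu$ let $W_M:=(W-M|x|^{-p})_+\le V$. By dominated convergence,
$\|W_M\|_{N/p}\to0$ as $M\to\infty$. Since $u\phi\le|x|u^q$, the H\"older and
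Sobolev inequalities give
\[
\int W(u\phi)^p\dd x\le MY^p+C\|W_M\|_{N/p}(qX+Y)^p\le MY^p+\tfrac12(X+Y)^p
\]
for a large $M$ that does not depend on $m$. The last two displays bound $X$
independently of $m$. Letting $m\to\infty$, we get
$|x|u^{q-1}|\nabla u|\in L^p$. As $\ps-1=(q-1)+q(p-1)$, the integral in the
statement is at most $\||x|u^{q-1}\nabla u\|_p\,Y^{p-1}$.
\end{proof}

\subsection{Proof of the radial symmetry in Theorem \ref{main}}
Consider the quantity
\[
G(t):=\I\big((u^t)^p,(u^t)^p\big)+2\mu\int|x|^{-p}(u^t)^p\dd x ,
\]
which is finite since $u^t\in D^{1,p}$.

\medskip
\noindent\textbf{Step 1.} \emph{$G(t)-G(0)\le Ct^{2/q}$.}

Let $f:=(u^t)^p-u^p$. By Lemma \ref{picone} and \eqref{PS},
\[
\int W(u^t)^p\dd x\le\|\nabla u^t\|_p^p\le\|\nabla u\|_p^p=\int Wu^p\dd x,
\]
that is, $\int Wf\dd x\le0$. We expand the quadratic form $\I$ and apply
\eqref{hls}, \eqref{speed} and Lemma \ref{weighted}:
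\[
G(t)-G(0)=2\int Wf\dd x+\I(f,f)\le C\|f\|_q^2\le Ct^{2/q}.
\]

\medskip
\noindent\textbf{Step 2.} \emph{$u$ is symmetric about a hyperplane
$\{x_1=c\}$, and $c=0$ if $\mu>0$.}

Give $(0,\infty)\times\R^{N-1}$ the measure $\mathrm{d}\nu=ph^{p-1}\dd h\dd x'$.
For $\xi=(h,x')$ and $\eta=(l,y')$, let $J_{\xi\eta}$ be the function $J$ of
Lemma \ref{sets} for the sets $E_\xi,E_\eta$ and the kernel
$(a^2+|x'-y'|^2)^{-p}$. Let $H_\xi$ be the function $H$ for the set $E_\xi$ and
the kernel $(a^2+|x'|^2)^{-p/2}$. Outside the null sets $\{x'=y'\}$ and
$\{x'=0\}$, these kernels are continuous and strictly decreasing in $|a|$. By
\eqref{levels} and the layer cake formula,
\[
G(t)=\iint J_{\xi\eta}(t)\dd\nu(\xi)\dd\nu(\eta)+2\mu\int H_\xi(t)\dd\nu(\xi).
\]
All the integrands are nondecreasing in $t$. Since $2/q>1$, Fatou's lemma and
Step 1 give
\[
\iint J_{\xi\eta}'(0)\dd\nu(\xi)\dd\nu(\eta)+2\mu\int H_\xi'(0)\dd\nu(\xi)
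\le\liminf_{t\downarrow0}\frac{G(t)-G(0)}{t}\le0 .
\]
Hence $J'_{\xi\eta}(0)=0$ for almost every $(\xi,\eta)$. By Fubini's theorem we
can fix $\eta$ such that $E_\eta\ne\emptyset$ and $J'_{\xi\eta}(0)=0$ for almost
every $\xi$. By Lemma \ref{sets}$(ii)$, $E_\eta$ is an interval, with midpoint
$c$ say, and almost every nonempty $E_\xi$ is an interval with midpoint $c$.
Therefore $u(2c-x_1,x')=u(x_1,x')$ almost everywhere. If $\mu>0$, then also
$H'_\xi(0)=0$ for almost every $\xi$, which forces $c=0$.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

The problem is invariant under rotations. So for every unit vector $e$, the
function $u$ is symmetric about some hyperplane $\{x\cdot e=c(e)\}$, and
$c(e)=0$ if $\mu>0$. If $\mu=0$, we translate $u$ so that $c(e)=0$ for the $N$
coordinate vectors. Then $u$ is even, so for any $e$ it is symmetric about both
hyperplanes $\{x\cdot e=\pm c(e)\}$. It is thus invariant under translation by
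$4c(e)e$. As $0\not\equiv u\in L^{\ps}$, we again have $c(e)=0$. In both cases
$u$ is invariant under all reflections that fix the origin. These generate
$O(N)$, so $u$ is radial.\qed

\section{Regularity, monotonicity and sharp asymptotic estimates}\label{sc4}

We now complete the proof of Theorem \ref{main}. After a translation when
$\mu=0$, we may assume $x_0=0$. Then $u$, $V$ and $W$ are functions of
$r=|x|$, and $u$ is locally absolutely continuous on $(0,\infty)$.

\medskip
\noindent\textbf{Step 1.} \emph{Regularity and strict monotonicity.}

Test \eqref{weak} with the radial function that equals $1$ on $[0,r]$, vanishes
on $[r+\delta,\infty)$ and is affine in between. Letting $\delta\to0$, we find
for almost every $r>0$
\begin{equation}\label{flux}
-r^{N-1}|u'|^{p-2}u'(r)=\int_0^rs^{N-1}W(s)u(s)^{p-1}\dd s .
\end{equation}
The right side is continuous, and it is positive because $u>0$ almost
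everywhere. Hence $u\in C^1(0,\infty)$ and $u'<0$, so $u>0$ on $(0,\infty)$.

Let $g(r):=r^{N-p}u(r)^p$. This function is bounded, since
$|B_r|\,u(r)^{\ps}\le\|u\|_{\ps}^{\ps}$, where $B_r$ is the ball of radius $r$.
Also $\int_0^\infty g(r)\frac{\mathrm{d}r}{r}<\infty$ by Hardy's inequality.
For a unit vector $e$, a change of variables gives
\[
b(r):=r^pV(r)=\int_{\R^N}\frac{g(r|y|)}{|e-y|^{2p}\,|y|^{N-p}}\dd y .
\]
The weight $|e-y|^{-2p}|y|^{p-N}$ is integrable over $\R^N$, because $0<2p<N$.
By dominated convergence and Fubini's theorem,
\begin{equation}\label{b}
b\text{ is positive and continuous on }(0,\infty),\qquad
\int_0^\infty b(r)\frac{\mathrm{d}r}{r}<\infty .
\end{equation}
Now \eqref{flux} and $u'\ne0$ show that $u\in C^2(0,\infty)$.

\medskip
\noindent\textbf{Step 2.} \emph{Proof of \eqref{trap}.}

Put $w:=-ru'/u>0$ and $z:=w^{p-1}$. We regard $w$, $z$, $g$ and $b$ as
functions of $\tau=\log r\in\R$, and a dot denotes $\mathrm{d}/\mathrm{d}\tau$.
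The left side of \eqref{flux} equals $r^{N-p}u^{p-1}z$. Differentiating, we
obtain the Riccati equation
\begin{equation}\label{ric}
\dot z=Q(z)+b,\qquad Q(z):=(p-1)z^{\frac p{p-1}}-(N-p)z+\mu .
\end{equation}
The function $Q$ is strictly convex on $[0,\infty)$. Its zeros are
$z_i=\gamma_i^{p-1}$, $i=1,2$, and it is negative exactly between them. Thus
$\dot z>0$ whenever $z\notin(z_1,z_2)$.

Suppose that $z(\tau_0)\ge z_2$. Then $z$ increases after $\tau_0$, and
$\dot z\ge Q(z)\ge cz^{p/(p-1)}$ for $\tau\ge\tau_0+1$, with some $c>0$. So $z$
blows up at a finite $\tau$, which is impossible. Suppose that
$z(\tau_0)\le z_1$. Then $z$ is increasing and less than $z_1$ before $\tau_0$,
and $\dot z\ge Q(z(\tau_0-1))>0$ for $\tau\le\tau_0-1$. So $z$ becomes negative
as $\tau\to-\infty$, which is also impossible. Hence $z_1<z<z_2$ on $\R$. This
is \eqref{trap}, and $(i)$ is proved.

\medskip
\noindent\textbf{Step 3.} \emph{Proof of \eqref{liminf}, and of \eqref{lim0}
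for $\mu>0$.}

By Step 2 we have $|Q(z)|=b-\dot z$, and $z$ is bounded. So \eqref{b} gives
\[
\int_\R|Q(z)|\dd\tau\le\int_\R b\dd\tau+z_2-z_1<\infty .
\]
Then $\dot z$ is integrable as well. Hence $z$ has limits at $\pm\infty$, and
they are zeros of $Q$. That is, at each end $w$ tends to $\gamma_1$ or to
$\gamma_2$. Now $g$ is bounded, $\dot g/g=N-p-pw$, and
$p\gamma_1<N-p<p\gamma_2$. This leaves only one possibility:
\[
w\to\gamma_1\ \text{ as }\tau\to-\infty,\qquad
w\to\gamma_2\ \text{ as }\tau\to+\infty .
\]
A positive root $\gamma_i$ of \eqref{roots} is simple. So, if $\gamma_i>0$, we
have $|w-\gamma_i|\le C|Q(z)|$ near the corresponding end, and
\[
\frac{\mathrm{d}}{\mathrm{d}\tau}\log(r^{\gamma_i}u)=\gamma_i-w
\]
is integrable there. Therefore $r^{\gamma_i}u\to A_i\in(0,\infty)$, and
$r^{\gamma_i+1}|u'|=w\,r^{\gamma_i}u\to\gamma_iA_i$.

\medskip
\noindent\textbf{Step 4.} \emph{The center when $\mu=0$.}

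Here $w\to0$ as $r\to0$, so $u\le C_\eps r^{-\eps}$ on $(0,1)$ for every
$\eps>0$. Thus $u^p\one_{B_1}\in L^s$ for all $s<\infty$, and its convolution
with $|x|^{-2p}$ is continuous. The remaining part of $V$ is continuous in
$B_{1/2}$ by dominated convergence. So $V$ is continuous at $0$, and
$0<V(0)<\infty$.

With $\eps=\frac1{p-1}$, formula \eqref{flux} shows that $u'$ is bounded near
$0$. Hence $A_1:=u(0+)$ is finite and positive, and \eqref{lim0} follows. Put
$\Theta:=|u'|^{p-1}$. Using \eqref{flux} again, we get as $r\to0$
\[
\frac{\Theta(r)}{r}\to\frac{V(0)A_1^{p-1}}{N},\qquad
\Theta'=Vu^{p-1}-(N-1)\frac{\Theta}{r}=O(1).
\]
The first relation is the limit claimed in $(iii)$. The two together show that
$|\nabla u|^{p-2}\nabla u=-\Theta(r)\,x/r$ is Lipschitz near $0$. The inverse
of the map $\zeta\mapsto|\zeta|^{p-2}\zeta$ is locally H\"older continuous with
exponent $\alpha=\min\{1,\frac1{p-1}\}$. So $u\in C^{1,\alpha}_{loc}(\R^N)$,
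and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AFP} B. Abdellaoui, V. Felli and I. Peral, \emph{Existence and
nonexistence results for quasilinear elliptic equations involving the
$p$-Laplacian}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{9} (2006), 445--484.

\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the
$p$-Laplacian and applications}, Nonlinear Anal. \textbf{32} (1998), 819--830.

\bibitem{AL} F. J. Almgren and E. H. Lieb, \emph{Symmetric decreasing
rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989),
683--773.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at
Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS
Press, Amsterdam, 2001, 439--455.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator
with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979),
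137--151.

\bibitem{B1} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr.
\textbf{172} (1995), 25--48.

\bibitem{B2} F. Brock, \emph{Continuous rearrangement and symmetry of solutions
of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000),
157--204.

\bibitem{CDL} D. Cao, W. Dai and Y. Li, \emph{Radial symmetry and sharp
asymptotic behaviors of nonnegative solutions to weighted doubly
$D^{1,p}$-critical quasi-linear nonlocal elliptic equations with Hardy
potential}, arXiv:2502.07816.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao,
\emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time
asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{DLL} W. Dai, Y. Li and Z. Liu, \emph{Radial symmetry and sharp
asymptotic behaviors of nonnegative solutions to $D^{1,p}$-critical quasi-linear
static Schr\"odinger--Hartree equation involving $p$-Laplacian $-\Delta_p$},
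Math. Ann. \textbf{391} (2025), 2653--2708.

\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro and B. Sciunzi,
\emph{Radial symmetry and applications for a problem involving the
$-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$}, Adv. Math.
\textbf{265} (2014), 313--335.

\bibitem{DV} M. G. Delgadino and M. Vaughan, \emph{Continuous symmetrizations
and uniqueness of solutions to nonlocal equations}, arXiv:2310.13221.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Symmetry, uniqueness and
nondegeneracy of positive solutions of the Choquard equation},
arXiv:2611.02980.

\bibitem{HX} C.-J. He and C.-L. Xiang, \emph{A note on asymptotic behaviors of
solutions to quasilinear elliptic equations with Hardy potential},
arXiv:1502.03969.

\bibitem{Le} P. Le, \emph{Phase transition, sharp asymptotics and symmetry for
critical quasilinear Hartree equations beyond $\sigma=2p$}, arXiv:2610.00339.

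\bibitem{Leoni} G. Leoni, \emph{A First Course in Sobolev Spaces}, 2nd ed.,
Grad. Stud. Math. 181, Amer. Math. Soc., Providence, 2017.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the
Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math.
\textbf{118} (1983), 349--374.

\bibitem{OSV} F. Oliva, B. Sciunzi and G. Vaira, \emph{Radial symmetry for a
quasilinear elliptic equation with a critical Sobolev growth and Hardy
potential}, J. Math. Pures Appl. \textbf{140} (2020), 89--109.

\bibitem{S} B. Sciunzi, \emph{Classification of positive
$\mathcal{D}^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in
$\R^N$}, Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{V} J. V\'etois, \emph{A priori estimates and application to the
symmetry of solutions for critical $p$-Laplace equations}, J. Differential
Equations \textbf{260} (2016), 149--161.

\bibitem{X} C.-L. Xiang, \emph{Asymptotic behaviors of solutions to quasilinear
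elliptic equations with critical Sobolev growth and Hardy potential},
J. Differential Equations \textbf{259} (2015), 3929--3954.

\bibitem{Y} H. Yang, \emph{Asymptotic behavior of solutions to the critical
$p$-Laplace equation near isolated singularities}, arXiv:2611.09440.

\end{thebibliography}

\end{document}
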